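\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Tempered currents and the remote fiber]{Tempered currents and the
remote fiber of a real polynomial: a proof by three homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a real polynomial on $\RR^n$. A theorem of A.~Braverman and
M.~Braverman states that, for homogeneous $p$, tempered currents with the
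differential $d-dp$ compute the reduced cohomology of $p^{-1}(t)$, $t>0$,
shifted by one degree. We give a short proof. It consists of three
inclusions of complexes on $\RR^n$, each of which is a quasi-isomorphism by
the ordinary homotopy formula. Homogeneity is not used, so we also obtain
the isomorphism for an arbitrary polynomial and large $t$, as those authors
conjectured.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Braverman--Braverman theorem}
Given a polynomial $p:\RR^n\to\RR$, put
$$
   F_t=p^{-1}(t),\qquad U_t=\{x\in\RR^n:\ p(x)>t\}.
$$
A \emph{tempered current} is a differential form on $\RR^n$ whose
coefficients are complex tempered distributions. These currents form a
complex $\cS'\Omega^\bullet$ under $d_p\omega=d\omega-dp\wedge\omega$.
Dimca and Saito \cite{DS} used the same differential on polynomial forms to
describe the generic fiber of a complex polynomial. The following real
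counterpart is the main theorem of \cite{BB}.

\begin{Thm}[\textbf{Braverman--Braverman}]\label{T:hom}
If $p$ is homogeneous and $t>0$, then
\begin{equation}\label{E:main}
   H^{k+1}(\cS'\Omega^\bullet,d_p)\simeq\tH^k(F_t;\CC),
   \qquad k=0,1,\dots,n-1.
\end{equation}
\end{Thm}

\subsection{The main result}
For any polynomial $p$, the fibers $F_t$ with $t$ large are all
homeomorphic (see Theorem~\ref{T:Hardt}). Each of them is called the
\emph{remote fiber}. We prove Theorem~\ref{T:hom} in the following stronger
form, which is conjectured in \cite{BB}.

\begin{Thm}\label{T:main}
The isomorphism \eqref{E:main} holds for every real polynomial $p$ and all
sufficiently large $t$.
\end{Thm}

\begin{Rem}\label{R:hom}
\emph{a)} Theorem~\ref{T:main} contains Theorem~\ref{T:hom}. If $p$ is
homogeneous of positive degree, dilations identify all the fibers $F_t$
with $t>0$. If $p$ is constant, every fiber is empty or equal to $\RR^n$,
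so the right side of \eqref{E:main} is zero for all $t$.

\emph{b)} The proof of Theorem~\ref{T:main} also covers $k=-1$, where
$\tH^{-1}$ is $\CC$ for the empty space and $0$ for any other space.
\end{Rem}

\subsection{Sketch of the proof}\label{SS:sketch}
Call a smooth function \emph{moderate} if it and each of its partial
derivatives are bounded in absolute value by polynomials. A map or a form is
moderate if its components are. Consider three complexes on $\RR^n$, all
with the ordinary differential $d$:
\begin{align*}
  \cA&=\{e^{-p}\eta:\ \eta\text{ is a tempered current}\},\\
  \cB&=\{e^{-p}\eta:\ \eta\text{ is a moderate form}\},\\
  \cC&=\{\text{smooth forms that vanish on $U_t$ for some $t$}\}.
\end{align*}
Since $d(e^{-p}\eta)=e^{-p}d_p\eta$, the complex $\cA$ is isomorphic to
$(\cS'\Omega^\bullet,d_p)$. The complex $\cC$ has no growth conditions, and
it computes the right side of \eqref{E:main} by the usual de Rham theorem
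(Lemma~\ref{L:C}). We show that the inclusions
\begin{equation}\label{E:chain}
   \cA\ \supset\ \cB\ \supset\ \cB\cap\cC\ \subset\ \cC
\end{equation}
have acyclic quotients.

\emph{Step 1.} Averaging over small displacements turns an element of $\cA$
into an element of $\cB$ (Lemma~\ref{L:AB}).

\emph{Step 2.} Where $p$ is large, a form in $\cB$ can be integrated along
paths on which $p\to+\infty$. This handles the second inclusion
(Lemma~\ref{L:g}).

\emph{Step 3.} A deformation of $\RR^n$ that carries each sublevel set of
$p$ into a bounded set handles the third (Lemma~\ref{L:h}).

What keeps the proof short is that after Step~1 all forms are smooth. The
deformations in Steps 2 and 3 therefore need not be flows, or even consist
of invertible maps. Moreover, they have to control $p$ only up to a bounded
error. So it suffices to write down continuous semialgebraic deformations
and mollify them, which is done in the Appendix.

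\subsection{Earlier work}
Two ideas are taken from \cite{BB}: integrating to infinity against
$e^{-p}$, which is credited there to M.~Farber, and removing growth by
pulling back along a map with bounded image. Step~1 is de Rham's
regularization \cite[\S15]{dR}, combined with the standard device of a
variable radius. The complex $\cB$ was studied by Farber and Shustin
\cite{FS}. By estimating derivatives of flows, they computed its cohomology
for several classes of polynomials, including homogeneous and generic ones.
De Rham theorems for untwisted tempered currents on Nash manifolds are due
to Aizenbud and Gourevitch \cite{AG} and to Prelli \cite{P}, and
exponential weights are treated by sheaf theory in \cite{DA}. We use no
result of these papers. We have not found a proof of Theorem~\ref{T:main}
in the literature.

The argument in \cite{BB} goes through tempered currents on $U_t$, a second
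weight, mapping cones, and a comparison map whose injectivity and
surjectivity are proved separately. The chain \eqref{E:chain} replaces all
of this. It also avoids two steps that do not work as written in the arXiv
version of \cite{BB}. First, tempered and arbitrary currents on $U_1$ are
compared there by means of the map $x\mapsto 2x/(1+|x|)$, which need not
preserve $U_1$: take $p=x_1x_2$ and $x=(10,1/5)$. In the homogeneous case,
finding a substitute for this map is our only reason to use semialgebraic
geometry. Second, the radial Poincar\'e formula is applied there to
currents, but it gives no primitive of
$\delta_0\,dx_1\wedge\dots\wedge dx_n$, whose contraction with the Euler
field is zero.

\section{Complexes of forms and currents}

This section computes the cohomology of $\cC$ and reduces $\cA$ to $\cB$.

\subsection{The complex $\cC$}
By Hardt's theorem (Theorem~\ref{T:Hardt}), for large $T$ there is a
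homeomorphism $\{p\ge T\}\simeq F_T\times[T,\infty)$ under which $p$ becomes
the second coordinate.

\begin{Lem}\label{L:C}
$H^{k+1}(\cC)\simeq\tH^k(F_t;\CC)$ for all $k\ge-1$ and $t\ge T$.
\end{Lem}

\begin{proof}
Let $\Omega^\bullet$ denote smooth forms. A form on $U_t$ agrees on
$U_{t+1}$ with a form on $\RR^n$, as one sees by using a cutoff function.
Hence the sequence
$$
  0\to\cC\to\Omega^\bullet(\RR^n)\to
  \varinjlim_{t\to\infty}\Omega^\bullet(U_t)\to0
$$
is exact. By the de Rham theorem and the product structure, the last
complex has cohomology $\varinjlim H^\bullet(U_t;\CC)=H^\bullet(F_T;\CC)$.
The cohomology of the middle complex consists of the constants. Now apply
the long exact sequence, and note that $F_t\simeq F_T$ for $t\ge T$.
\end{proof}

\subsection{The homotopy formula}
For a map $f:\RR\times\RR^n\to\RR^n$ we write $f_s=f(s,\cdot)$. Suppose that
$f$ is smooth and $f_0=\id$. For a smooth form $\omega$, write
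$f^*\omega=f_s^*\omega+ds\wedge\beta_s$, where $\beta_s$ does not contain
$ds$, and put $H_f^a\omega=\int_0^a\beta_s\,ds$. Integrating the
$ds$-component of the identity $df^*\omega=f^*d\omega$ gives
\begin{equation}\label{E:homotopy}
   dH_f^a\omega+H_f^a\,d\omega=f_a^*\omega-\omega .
\end{equation}

\subsection{Regularization}
Sums, products, derivatives and compositions of moderate functions are
moderate. By a \emph{radius} on $\RR^N$ we mean a function
$\eps(x)=c(1+|x|^2)^{-l}$, where $0<c\le1$ and $l$ is a positive integer.
All derivatives of $\eps$ are bounded, and $1/\eps$ is a polynomial. In each
dimension we fix an even smooth function $\rho\ge0$ of integral $1$,
supported in the unit ball.

\begin{Lem}\label{L:moll}
Let $\eps$ be a radius on $\RR^N$, let $b(x,y)$ be a moderate function that
vanishes for $|y|\ge1$, and let $u\in\cS'(\RR^N)$. Then
$$
   x\mapsto\int u\big(x+\eps(x)y\big)\,b(x,y)\,dy
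$$
is a moderate function.
\end{Lem}

\begin{proof}
The substitution $z=x+\eps(x)y$ turns the integral into
$\langle u,\kappa(x,\cdot)\rangle$, where
$\kappa(x,z)=\eps(x)^{-N}b\big(x,(z-x)/\eps(x)\big)$. The function $\kappa$
is moderate and vanishes for $|z-x|\ge1$. So every Schwartz seminorm of
$\partial_x^\alpha\kappa(x,\cdot)$ is bounded by a polynomial in $x$. The
same is then true of $\partial_x^\alpha\langle u,\kappa(x,\cdot)\rangle
=\langle u,\partial_x^\alpha\kappa(x,\cdot)\rangle$.
\end{proof}

Since $\nabla p$ grows polynomially, we can fix a radius $\sigma$ on $\RR^n$
such that $|\nabla\sigma|\le1/2$ and
\begin{equation}\label{E:sigma}
   |p(x')-p(x)|\le1\qquad\text{whenever}\quad|x'-x|\le\sigma(x).
\end{equation}

\begin{Lem}\label{L:AB}
The complex $\cA/\cB$ is acyclic.
\end{Lem}

\begin{proof}
For $|y|\le1$ put $\phi_y(x)=x+\sigma(x)y$. As $\|D\phi_y-\id\|\le1/2$, this
is a diffeomorphism of $\RR^n$. Both $\phi_y$ and $\phi_y^{-1}$ move points
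by at most $1$, and each of their derivatives of positive order is bounded
uniformly in $x$ and $y$. (For the inverse, differentiate
$D(\phi_y^{-1})=(D\phi_y)^{-1}\circ\phi_y^{-1}$.) For a current $\omega$,
define
$$
  R\omega=\int\rho(y)\,\phi_y^*\omega\,dy,\qquad
  K\omega=\sigma\int\!\!\int_0^1\rho(y)\,\phi_{sy}^*(\iota_y\omega)\,ds\,dy,
$$
where $\iota_y$ is contraction with the constant vector $y$. Apply
\eqref{E:homotopy} with $f_s=\phi_{sy}$ and $a=1$, and average over $y$. This
gives
\begin{equation}\label{E:RK}
   dK+Kd=R-\id
\end{equation}
on smooth forms, and hence on currents by continuity.

Put $m_y=e^{p-p\circ\phi_y}$, so that
$e^p\phi_y^*(e^{-p}\eta)=m_y\,\phi_y^*\eta$. By \eqref{E:sigma}, $m_y\le e$.
Hence each derivative of $m_y(x)$ in $(x,y)$ is bounded by a polynomial in
$x$, uniformly for $|y|\le1$. It follows that the operators
$\eta\mapsto m_y\phi_y^*\eta$ preserve moderate forms, with bounds uniform in
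$y$. Likewise their transposes $\psi\mapsto(\phi_y^{-1})^*(m_y\psi)$ are
equicontinuous on Schwartz forms. Therefore $K\cB\subset\cB$ and
$K\cA\subset\cA$.

If $\eta$ is a tempered current, each coefficient of $e^pR(e^{-p}\eta)$ is a
finite sum of integrals as in Lemma~\ref{L:moll}. In them, $u$ is a
coefficient of $\eta$, and $b(x,y)$ is $\rho(y)m_y(x)$ times a minor of
$D\phi_y(x)$. Thus $R\cA\subset\cB$. By \eqref{E:RK}, $-K$ is a contracting
homotopy of $\cA/\cB$.
\end{proof}

\section{Proof of Theorems \ref{T:hom} and \ref{T:main}}

\subsection{Two deformations of $\RR^n$}
Every derivative of $e^{\pm p}$ is $e^{\pm p}$ times a polynomial. So a
smooth form $\omega$ lies in $\cB$ if and only if, for every multi-index
$\alpha$, its coefficients satisfy
\begin{equation}\label{E:B}
   |\partial^\alpha\omega(x)|\le e^{-p(x)}Q_\alpha(x)
   \qquad\text{for some polynomial }Q_\alpha .
\end{equation}
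We shall pull forms back by the following two maps, which are constructed
in the Appendix.

\begin{Prop}\label{P:gh}
There are a number $L>0$ and moderate maps $g,h:\RR\times\RR^n\to\RR^n$ with
$g_0=h_0=\id$ such that
\begin{enumerate}
\item[(a)] $p(g_s(x))\ge p(x)+s-L$ for $s\ge0$ and $x\in U_L$;
\item[(b)] $p(h_s(x))\ge p(x)-L$ for $0\le s\le1$ and $x\in\RR^n$;
\item[(c)] the set $h_1(\{p\le t\})$ is bounded for every $t$.
\end{enumerate}
\end{Prop}

\begin{Lem}\label{L:g}
The complex $\cB/(\cB\cap\cC)$ is acyclic.
\end{Lem}

\begin{proof}
Let $\omega\in\cB$. By \eqref{E:B}, (a) and the chain rule, each derivative
of $g^*\omega$ is bounded on $[0,\infty)\times U_L$ by $e^{-p(x)-s}$ times a
polynomial in $(s,x)$. So, as $a\to\infty$, we have $g_a^*\omega\to0$ on
$U_L$, and $H_g^a\omega$ converges on $U_L$, locally uniformly with all
derivatives. The limit $G\omega$ satisfies \eqref{E:B} on $U_L$, and
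\eqref{E:homotopy} becomes
$$
   \omega+dG\omega=-G\,d\omega\qquad\text{on }U_L .
$$
Let $\chi:\RR\to\RR$ be smooth, equal to $0$ on $(-\infty,L+1]$ and to $1$
on $[L+2,\infty)$. Then $\xi=\chi(p)\,G\omega$, extended by zero, lies in
$\cB$.

Now suppose that $\omega$ is a cocycle of the quotient, so that $d\omega=0$
on $U_t$ for some $t\ge2$. By (a), $g_s(U_{t+L})\subset U_t$ for all
$s\ge0$. Hence $\omega+d\xi=-G\,d\omega=0$ on $U_{t+L}$. Thus
$\omega+d\xi\in\cB\cap\cC$, and $\omega$ is a coboundary in the quotient.
\end{proof}

\begin{Lem}\label{L:h}
The complex $\cC/(\cB\cap\cC)$ is acyclic.
\end{Lem}

\begin{proof}
Put $H=H_h^1$. By \eqref{E:B}, (b) and the chain rule, $H\cB\subset\cB$.
Let $\omega\in\cC$ vanish on $U_t$. By (b), both $H\omega$ and
$h_1^*\omega$ vanish on $U_{t+L}$. In particular, $H\cC\subset\cC$.

On the remaining set $Z=\{p\le t+L\}$, the map $h_1$ takes values in a
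compact set by (c), and each derivative of $\omega$ is bounded on that
compact set. Since $h_1$ is moderate, each derivative of $h_1^*\omega$ is
polynomially bounded on $Z$. As $e^{-p}\ge e^{-t-L}$ on $Z$, the form
$h_1^*\omega$ satisfies \eqref{E:B}. Thus $h_1^*\cC\subset\cB\cap\cC$. By
\eqref{E:homotopy}, $-H$ is a contracting homotopy of $\cC/(\cB\cap\cC)$.
\end{proof}

By Lemmas \ref{L:AB}, \ref{L:g} and \ref{L:h}, the three inclusions
\eqref{E:chain} are quasi-isomorphisms. Together with Lemma~\ref{L:C}, this
proves Theorem~\ref{T:main}, and Theorem~\ref{T:hom} follows by
Remark~\ref{R:hom}. \qed

\appendix
\section{Semialgebraic deformations}

Here we prove Proposition~\ref{P:gh}.

\subsection{Semialgebraic sets}
A set is \emph{semialgebraic} if it is a finite Boolean combination of sets
given by polynomial inequalities, and a map is semialgebraic if its graph
is. We use three textbook facts. The first is the Tarski--Seidenberg
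theorem: a set defined from semialgebraic sets by a first-order formula is
semialgebraic \cite[Proposition~2.2.4]{BCR}. The second is that a
semialgebraic function of $r\in[0,\infty)$ is bounded by a power of $r$ for
large $r$ \cite[Proposition~2.6.1]{BCR}. The third is Hardt's triviality
theorem (\cite{H}, \cite[Theorem~9.3.2]{BCR}) over a half-line. It provides
only a homeomorphism, with no smoothness.

\begin{Thm}[\textbf{Hardt}]\label{T:Hardt}
Let $q$ be a continuous semialgebraic function on a semialgebraic set $X$,
and let $X_1,\dots,X_j\subset X$ be semialgebraic. For every sufficiently
large $T$ there is a semialgebraic homeomorphism
$$
   q^{-1}(T)\times[T,\infty)\to\{q\ge T\},\qquad(y,u)\mapsto[y,u],
$$
such that $q([y,u])=u$ and $[y,T]=y$, and such that $[y,u]\in X_i$ if and
only if $y\in X_i$.
\end{Thm}

\begin{Lem}\label{L:approx}
Let $f:\RR\times\RR^n\to\RR^n$ be continuous and semialgebraic, with
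$f_s=\id$ for $s\le0$. Then there is a moderate map $\tilde f$ such that
$$
  \tilde f_{-1}=\id,\qquad|\tilde f-f|\le1,\qquad
  |p\circ\tilde f-p\circ f|\le1 .
$$
\end{Lem}

\begin{proof}
Write $w=(s,x)$. For $r\ge0$, let $\delta(r)$ be the largest $\delta\le1$
such that
$$
  |f(w')-f(w)|\le\sigma(f(w))\qquad
  \text{whenever}\quad|w|\le r,\ \ |w'-w|\le\delta .
$$
It is positive, since $f$ is uniformly continuous on compact sets. The
functions $1/\delta(r)$ and $\max_{|w|\le r}|f(w)|$ are semialgebraic and
nondecreasing, hence bounded by polynomials on $[0,\infty)$. So the
components of $f$ are tempered distributions, and there is a radius $\eps$
on $\RR^{n+1}$ with $\eps(w)\le\delta(|w|)$. By Lemma~\ref{L:moll}, the map
$$
   \tilde f(w)=\int f\big(w+\eps(w)y\big)\,\rho(y)\,dy
$$
is moderate. The point $\tilde f(w)$ is an average of points of the closed
ball with center $f(w)$ and radius $\sigma(f(w))\le1$, so it lies in that
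ball. With \eqref{E:sigma}, this gives both inequalities. For $w=(-1,x)$,
the integral involves only the region $s\le0$, where $f$ is linear. As
$\rho$ is even, $\tilde f(-1,x)=x$.
\end{proof}

\subsection{Proof of Proposition \ref{P:gh}}
Apply Theorem~\ref{T:Hardt} to $p$ and to $-p$, with the same $T>0$. Then
$\RR^n$ is the union of the slab $X=\{|p|\le T\}$ and two cylinders
$\{\pm p\ge T\}$, attached to $X$ along $F_{\pm T}$. We write the points of
the cylinders as $[y,u]_\pm$, where $y\in F_{\pm T}$, $u\ge T$ and
$p([y,u]_\pm)=\pm u$.

Next apply Theorem~\ref{T:Hardt} to the function $|x|$ on $X$ and the subsets
$F_T$, $F_{-T}$. This gives coordinates $[z,r]$ on $X\cap\{|x|\ge r_0\}$ for
some $r_0$. For $0\le s\le1$, define $k_s:X\to X$ by
$k_s([z,r])=[z,(1-s)r+sr_0]$, and by $k_s(x)=x$ for $|x|\le r_0$. Then
$k_0=\id$, the set $k_1(X)$ is bounded, and
$k_s(F_{\pm T})\subset F_{\pm T}$.

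For $s\ge0$ put
$$
   \gamma_s([y,u]_+)=[y,\,u+s(u-T)]_+ ,
$$
and let $\gamma_s(x)=x$ if $s\le0$ or $p(x)\le T$. For $0\le s\le1$ put
\begin{align*}
  \theta_s(x)&=k_s(x)\qquad(x\in X),\\
  \theta_s([y,u]_+)&=[k_s(y),\,u]_+,\\
  \theta_s([y,u]_-)&=[k_s(y),\,(1-s)u+sT]_- ,
\end{align*}
and let $\theta_s=\id$ for $s\le0$ and $\theta_s=\theta_1$ for $s\ge1$. In
both cases the formulas are given on finitely many closed sets and agree on
overlaps. So $\gamma$ and $\theta$ are continuous and semialgebraic. For all
$s\in\RR$ we have
$$
   p\circ\gamma_s\ge p+s\ \text{ on }U_{T+1},\qquad
   p\circ\theta_s\ge p-2T\ \text{ on }\RR^n .
$$
The set $\theta_1(\{p\le t\})$ is bounded, because it lies in the union of
$k_1(X)$ and the compact set
$\{[y,u]_+:\ y\in F_T,\ |y|\le r_0,\ T\le u\le t\}$.

Finally, let $\tilde\gamma$ and $\tilde\theta$ be given by
Lemma~\ref{L:approx}. Then $g_s=\tilde\gamma_{s-1}$ and
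$h_s=\tilde\theta_{2s-1}$ define moderate maps with $g_0=h_0=\id$, and
(a)--(c) hold with $L=2T+2$. \qed

\begin{Rem}
If $p$ is homogeneous of degree $m\ge1$, one can take $g_s(x)=(1+s)x$ and
$[y,u]_\pm=(u/T)^{1/m}y$. Hardt's theorem is then needed only to produce
$k_s$.
\end{Rem}

\begin{thebibliography}{BCR}

\bibitem[AG]{AG} A.~Aizenbud and D.~Gourevitch, \emph{The de Rham theorem and
Shapiro lemma for Schwartz functions on Nash manifolds}, Israel J. Math.
\textbf{177} (2010), 155--188.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic
geometry}, Ergeb. Math. Grenzgeb. (3), vol.~36, Springer, 1998.

\bibitem[BB]{BB} A.~Braverman and M.~Braverman, \emph{Tempered currents and
the cohomology of the remote fiber of a real polynomial map},
arXiv:alg-geom/9704001.

\bibitem[DA]{DA} A.~D'Agnolo, \emph{On the Laplace transform for tempered
holomorphic functions}, arXiv:1207.5278.

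\bibitem[dR]{dR} G.~de Rham, \emph{Differentiable manifolds}, Grundlehren
Math. Wiss., vol.~266, Springer, 1984.

\bibitem[DS]{DS} A.~Dimca and M.~Saito, \emph{On the cohomology of a general
fiber of a polynomial map}, Compositio Math. \textbf{85} (1993), 299--309.

\bibitem[FS]{FS} M.~Farber and E.~Shustin, \emph{Witten deformation and
polynomial differential forms}, arXiv:math/9803136.

\bibitem[H]{H} R.~Hardt, \emph{Semi-algebraic local-triviality in
semi-algebraic mappings}, Amer. J. Math. \textbf{102} (1980), 291--302.

\bibitem[P]{P} L.~Prelli, \emph{De Rham theorem for Schwartz functions on
Nash manifolds}, arXiv:1202.3960.

\end{thebibliography}

\end{document}
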